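\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\csm}{c_{\rm SM}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\begin{document}
\begin{center}
{\Large\sc Polar maps of degenerate determinants.\\ Horn's problem and a product formula}
\footnotetext{AMS Mathematics Subject Classification. Primary 14E05, 14M12, 14N15; Secondary 05E05, 14C17, 15A42.}
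\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
One considers the polar map of the determinant of a generic square matrix whose entries are subjected to linear conditions. When zeros fill any number of Young diagrams in disjoint rows and columns, the Hessian is shown to be nonzero exactly when Horn's problem has a solution for the spectra given by the row lengths and the negated column lengths of the diagrams. The dimension of the polar image and the polar degree are determined in all these cases, and every Littlewood--Richardson coefficient occurs as such a degree. The computation rests on a product formula valid for arbitrary linear sections of the determinant. The same formula gives the polar degree after any number of diagonal cloning steps, a case left open by Cunha, Ramos and Simis.
\end{abstract}

\section*{Introduction}

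Impose linear conditions on the entries of the generic $m\times m$ matrix and let $f$ be the determinant of the result. The generic determinant is homaloidal, that is, its partial derivatives define a Cremona map. Yet one zero entry is enough to make the Hessian vanish. The basic problem is to read off from the conditions whether the Hessian vanishes, how large the polar image is, and what degree the polar map has.

Work on homaloidal determinants has proceeded one family at a time (\cite{CiRS}, \cite{MS}). Cunha, Ramos and Simis \cite{CuRS} proved that identifying two diagonal entries (``cloning'') keeps $f$ homaloidal, while a staircase of zeros makes the Hessian vanish. They computed the polar image in the latter case and asked about repeated cloning. Ramos and Simis \cite[Theorem 3.4]{RS} treated a two-parameter family of sparse matrices, which is homaloidal when the parameters agree and has vanishing Hessian otherwise. In matrix analysis, the band extension theorem of Dym and Gohberg \cite{DG} amounts to inverting the polar map of a band matrix. Here we show that behind such examples there is a general calculus, governed by Horn's problem and by the ring of symmetric functions.

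Section~\ref{zeros} deals with zeros that fill Young diagrams $\lambda^1,\ldots,\lambda^k$, no two of which share a row or a column. Their number and shapes are arbitrary. We prove that the Hessian is nonzero if and only if there are Hermitian matrices with
$$A_1+\cdots+A_k=0$$
such that the nonzero eigenvalues of $A_i$ are the row lengths of $\lambda^i$ and the negatives of its column lengths. The question is therefore decided by Horn's inequalities. We also find the dimension of the polar image and bound the polar degree by a tensor product multiplicity. In particular, multiplicity one forces $f$ to be homaloidal.

Section~\ref{product} concerns arbitrary linear conditions. To each system of conditions we attach a symmetric function, whose coefficients in a suitable basis are polar degrees. Imposing two systems on disjoint rows and columns multiplies these functions. As a result, the polar degree of the combined system is a scalar product of two vectors of nonnegative integers indexed by partitions. This yields the exact polar degree of all the matrices of Section~\ref{zeros}.

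In Section~\ref{cloning} the calculus is applied to cloning. For any pattern of zeros and equalities along the diagonal, the polar degree is expressed through weighted walks on Young's lattice. The example of \cite{CuRS} turns out to be isolated: imposing any further linear conditions on the remaining rows and columns destroys birationality.

The main outside tools are the theorem of Dimca and Papadima \cite{DP}, the theory of Chern classes of Schubert cells (\cite{AM}, \cite{Sch}), and the solution of Horn's problem (\cite{Kl}, \cite{KT}). The orthogonality argument in Lemma~\ref{polar} adapts an idea of Belkale \cite{B1}. The study of a general kernel vector in Lemma~\ref{diagonal} is in the spirit of \cite{Scho} and \cite{B2}, and the lemma itself is analogous to the transversality theorem for symplectic flags in \cite{BK}.

The principal statements are Theorems~\ref{horn}, \ref{ring} and \ref{clones}. Two things are not settled. We do not prove that multiplicity one is always necessary for $f$ to be homaloidal, and we do not compute the symmetric function of an arbitrary connected pattern of zeros.

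The ground field is $\CC$.

\section{Preliminaries}

\subsection{Linear sections and their polar maps}

Let $K\subset M_{a\times b}$ be a linear space of matrices. Choose $m\geq \max\{a,b,2\}$, place $M_{a\times b}$ in the upper left corner of $M_{m\times m}$, and set
$$L=\{X\in M_{m\times m}\mid \tr(XB)=0 \mbox{ for all } B\in K\},\qquad f_K=\det|_L .$$
Thus $K$ is the space of conditions, and every linear section of the determinant arises in this way. Write $\pol(K)$ for the degree of the polar map $\pp(L)\dashrightarrow\pp(L^*)$ of $f_K$. It is $0$ if the map is not dominant or if $f_K=0$. It is positive exactly when the Hessian determinant $h(f_K)$ is nonzero, and $f_K$ is {\em homaloidal} when it equals $1$. Transposing $K$ does not change $\pol(K)$.

We write $K\oplus K'$ for the block diagonal sum. For a partition $\lambda$, with conjugate $\lambda'$, let $K_\lambda$ be the space of matrices supported on its Young diagram. We abbreviate $K_{(1)}$ to $\Box$, and the sum of $r$ copies of it to $\Box^r$.

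For $P,Q\in L$ define a bilinear form on $K$, and its determinant in a fixed basis, by
$$\beta_{P,Q}(B,C)=\tr(PBQC),\qquad \Theta(P,Q)=\det\beta_{P,Q}.$$
Let $\delta(K)$ be the corank of the symmetric form $\beta_{X,X}$ for general $X\in L$. It does not depend on $m$.

\begin{Lemma}\label{polar}
Suppose that $f_K\neq0$. Then:
\begin{enumerate}
\item[{\rm (a)}] The polar image has codimension $\delta(K)$ in $\pp(L^*)$.
\item[{\rm (b)}] $\pol(K)$ is at most the dimension of the span of the polynomials $\Theta(\cdot,Q)$, $Q\in L$.
\end{enumerate}
\end{Lemma}
\demo
The gradient of $\log f_K$ is the map
$$\varphi:L\cap\GL_m\longrightarrow M_{m\times m}/K=L^*,\qquad X\mapsto X^{-1}+K.$$
It lifts the polar map and is homogeneous of degree $-1$, so its general fiber has $\pol(K)$ points.

(a) The kernel of $d\varphi_X$ consists of the $A\in L$ such that $B=X^{-1}AX^{-1}$ lies in $K$. It is thus isomorphic to $\{B\in K\mid XBX\in L\}$, which is the radical of $\beta_{X,X}$.

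(b) Let $X_1,\ldots,X_N$ be a general fiber. Since $\varphi$ is \'etale at these points, $\Theta(X_i,X_i)\neq0$. For $i\neq j$, the matrix $B=X_j^{-1}-X_i^{-1}$ is a nonzero element of $K$, and $X_iBX_j=X_i-X_j\in L$. Hence $\Theta(X_i,X_j)=0$. The polynomials $\Theta(\cdot,X_j)$ are therefore linearly independent.
\qed

\medskip

Below, $\chi$ is the Euler characteristic. It is additive on complex algebraic sets and can be computed fiberwise.

\begin{Lemma}\label{euler}
For general $W\in M_{b\times a}$,
$$\pol(K)=(-1)^{\dim K}\,\chi\{B\in K\mid \det(I_a+BW)\neq0\}.$$
In particular, $\pol(K)$ does not depend on $m$.
\end{Lemma}
\demo
By \cite[Theorem 1]{DP}, the polar degree of a nonconstant form $f$ on $\pp^n$ is $(-1)^n\chi(\{f\neq0\}\setminus H)$, where $H$ is a general hyperplane. So, for general $S\in M_{m\times m}$,
$$\chi\{X\in L\cap\GL_m\mid \tr(XS)=1\}=(-1)^{\dim L-1}\pol(K).$$
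This also holds if $f_K=0$. We compute in two ways the Euler characteristic of
$$\Gamma=\{(X,Y)\in\GL_m\times(S+K)\mid \tr(XY)=1\}.$$

Over $X\notin L$ the fiber is an affine space, and $\chi(\GL_m\setminus L)=0$ because scalars act freely. Over $X\in L$ the fiber is $S+K$ if $\tr(XS)=1$, and is empty otherwise. Hence $\chi(\Gamma)=(-1)^{\dim L-1}\pol(K)$.

If $Y$ is singular, there is a one-parameter subgroup $g_t$ with $g_tY=Y$ and $\det g_t=t$. It acts freely on the fiber over $Y$ by $X\mapsto Xg_t$, so this fiber contributes $0$. If $Y$ is invertible, the fiber is isomorphic to $\{X\in\GL_m\mid \tr X=1\}$. Passing to the fixed points of conjugation by the diagonal torus, its Euler characteristic is
\begin{equation}\label{simplex}
\chi\{x\in(\CC^*)^m\mid x_1+\cdots+x_m=1\}=(-1)^{m-1}.
\end{equation}
Hence $\chi(\Gamma)=(-1)^{m-1}\chi((S+K)\cap\GL_m)$.

Finally, $\dim L\equiv m+\dim K \pmod 2$, and $\det(S+B)=\det S\cdot\det(I_a+BW)$, where $W$ is the upper left $b\times a$ block of $S^{-1}$.
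\qed

\medskip

Since $f_K\neq0$ for $m\geq a+b$, the two lemmas show that, for every $m$,
\begin{equation}\label{equiv}
h(f_K)\neq0\iff \pol(K)>0\iff\delta(K)=0.
\end{equation}

\begin{Lemma}\label{border}
If $K\neq0$, then $\delta(K\oplus\Box)=\max\{\delta(K)-1,0\}$.
\end{Lemma}
\demo
Let $X\in M_{b\times a}$ be general among the matrices orthogonal to $K$. The symmetric form attached to $K\oplus\Box$ is $\beta_{X,X}$, bordered by the functional $B\mapsto y^tBx$ and by a zero in the corner. Here $x\in\CC^b$ and $y\in\CC^a$ are general. If $\delta(K)>0$, this functional is nonzero on the radical, and the corank drops by exactly one.

If $\delta(K)=0$, take an orthonormal basis $(B_i)$ for $\beta_{X,X}$. The bordered determinant is $-\sum_i(y^tB_ix)^2$. Suppose that it vanishes for all $x,y$. Polarization gives
$$\sum_i\big[(y^tB_ix)(\bar y^tB_i\bar x)+(y^tB_i\bar x)(\bar y^tB_ix)\big]=0$$
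for all vectors $x,\bar x,y,\bar y$. Writing $X$ as a sum of matrices $xy^t$ and summing over pairs of terms, we get $\sum_i[\tr(XB_i)^2+\tr(XB_iXB_i)]=0$. But the left side equals $\dim K\neq 0$.
\qed

\subsection{Chern classes on Grassmannians}

Send $B\in M_{a\times b}$ to the row space of $(I_a\,|\,B)$. Then $K$ becomes a locally closed subvariety of the Grassmannian $G$ of $a$-planes in $\CC^{a+b}$, and $K_\lambda$ becomes a Schubert cell of dimension $|\lambda|$.

Let $\Lambda$ be the ring of symmetric functions and $U$ the tautological subbundle on $G$. The map $\xi\mapsto\sum_\mu\langle s_\mu(U^*),\xi\rangle s_\mu$ identifies $H_*(G)$ with the span of the Schur functions $s_\mu$ for which $\mu$ fits in the $a\times b$ rectangle. Pushforward along the direct sum embedding of a product of Grassmannians becomes multiplication in $\Lambda$, because $s_\nu(U_1^*\oplus U_2^*)=\sum c^\nu_{\lambda,\mu}s_\lambda(U_1^*)s_\mu(U_2^*)$.

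Let $\csm$ denote the Chern--Schwartz--MacPherson class, and let $\epsilon$ be the automorphism $s_\mu\mapsto(-1)^{|\mu|}s_\mu$ of $\Lambda$. Define
$$[K]=(-1)^{\dim K}\,\epsilon(\csm(K))\in\Lambda,\qquad \kappa_\lambda=[K_\lambda].$$
The class $\csm$ commutes with proper pushforward \cite{Mac} and with products \cite{Kw}. Hence
\begin{equation}\label{mult}
[K\oplus K']=[K]\,[K'].
\end{equation}
In particular, adding zero rows and columns does not change $[K]$.

We use two more facts. The first is the formula of Sch\"urmann \cite[Theorem 1.2]{Sch}, combined with Kleiman transversality as in \cite{SSW}. If $Y$ is a projective variety homogeneous under a connected group, and $A,A'\subset Y$ are locally closed, then a general translate $gA'$ satisfies
\begin{equation}\label{transv}
\chi(A\cap gA')=\int_Y \csm(A)\,\csm(A')\,c(TY)^{-1}.
\end{equation}

The second is due to Aluffi and Mihalcea \cite{AM}. The cell $K_\lambda$ is the complement of a normal crossing divisor in a tower of projective bundles mapping to $G$. On this tower $U^*$ has Chern roots $x_1,\ldots,x_a$, and the logarithmic tangent bundle has total Chern class $\prod_p(1+x_p)^{\lambda_p+a-p}/\prod_{p<q}(1+x_p-x_q)$. The monomial $x^\gamma$ pushes forward to the Jacobi--Trudi determinant $s_{\lambda-\gamma}$. In our notation,
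\begin{equation}\label{kappa}
\kappa_\lambda=\sum_{\gamma\in\mathbb N^a} C_\gamma\, s_{\lambda-\gamma},\qquad\mbox{where}\quad
\sum_\gamma C_\gamma x^\gamma=\frac{\prod_{p}(1-x_p)^{\lambda_p+a-p}}{\prod_{p<q}(1-x_p+x_q)}.
\end{equation}
For instance, $\kappa_\emptyset=1$ and $\kappa_{(1)}=s_1-1$. Since $\kappa_\lambda$ is $s_\lambda$ plus terms of lower degree, the $\kappa_\lambda$ form a basis of $\Lambda$. Those that fit in the $a\times b$ rectangle form a basis of $H_*(G)$.

\section{Degeneration by zeros}\label{zeros}

Fix partitions $\bl=(\lambda^1,\ldots,\lambda^k)$ and set $K_\bl=K_{\lambda^1}\oplus\cdots\oplus K_{\lambda^k}$. Up to transposition, the corresponding matrix is the generic one with zeros filling these diagrams, placed in disjoint rows and columns. Define
\begin{equation}\label{flows}
\mm(\bl)=\sum_{(\alpha_{ij})}\ \prod_{i=1}^k c^{\lambda^i}_{\alpha_{i1},\ldots,\alpha_{ik}}\; c^{(\lambda^i)'}_{\alpha_{1i},\ldots,\alpha_{ki}}.
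\end{equation}
The sum is over all $k\times k$ arrays of partitions with $\alpha_{ii}=\emptyset$. The Littlewood--Richardson number $c^\lambda_{\alpha_1,\ldots,\alpha_k}$ is the coefficient of $s_\lambda$ in $s_{\alpha_1}\cdots s_{\alpha_k}$.

\subsection{The Hessian in two sets of variables}

Regard $K_{\lambda^i}$ as a subspace of $\Hom(F_i,E_i)$, where the dimensions of $E_i$ and $F_i$ are the numbers of rows and columns of $\lambda^i$. An element of $K=K_\bl$ is a tuple $B=(B_i)$. A matrix $P\in L$ has blocks $P_{ij}\in\Hom(E_j,F_i)$, which are unrestricted for $i\neq j$.

If two boxes $(p,q')$ and $(p',q)$ lie in a Young diagram, then so does $(p,q)$ or $(p',q')$. Hence $\tr(P_{ii}B_iQ_{ii}C_i)=0$ for $P,Q\in L$ and $B,C\in K$. It follows that
\begin{equation}\label{beta}
\beta_{P,Q}(B,C)=\sum_{i\neq j}\tr(P_{ij}B_jQ_{ji}C_i).
\end{equation}
So $\Theta$ is a polynomial on $\RR\times\RR$, where $\RR=\bigoplus_{i\neq j}\Hom(E_j,F_i)$.

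Each $K_{\lambda^i}$ is stable under a Borel subgroup of $\GL(E_i)$ and a Borel subgroup of $\GL(F_i)$. Let $H$ be the product of these $2k$ groups. It acts on $K$ and on $\RR$, preserving (\ref{beta}). More strongly, for $(g,h)$ and $(\bar g,\bar h)$ in $H$,
$$\beta_{hPg^{-1},\,\bar hQ\bar g^{-1}}(B,C)=\beta_{P,Q}(g^{-1}B\bar h,\ \bar g^{-1}Ch).$$
Therefore the zero locus of $\Theta$ is stable under $H\times H$.

\begin{Lemma}\label{span}
The polynomials $\Theta(\cdot,Q)$, $Q\in\RR$, span a space of dimension $\mm(\bl)$.
\end{Lemma}
\demo
Put on $\HH=\bigoplus_{i\neq j}\Hom(E_i,E_j)$ the nondegenerate symmetric form $(T,T')=\sum_{i\neq j}\tr(T_{ji}T'_{ij})$, and extend it to $\bigwedge^n\HH$, where $n=\dim K$. The group $\prod_j\GL(E_j)$ acts on $\HH$ in two commuting ways, on targets and on sources. We have
\begin{equation}\label{swap}
((g,h)T,\,(h,g)T')=(T,T'),\qquad\mbox{where } (g,h)T=(g_jT_{ji}h_i^{-1}).
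\end{equation}
Let $\xi(Q)\in\bigwedge^n\HH$ be the wedge product of the elements $(B_jQ_{ji})_{i\neq j}$, as $B$ runs over the basis of $K$. By (\ref{beta}), $\Theta(P,Q)=(\xi(Q),\xi(P))$. The dimension we want is thus the rank of the form on the span $\mathcal V$ of the vectors $\xi(Q)$.

\smallskip
{\sc Claim.} $\mathcal V$ is the space of all highest weight vectors of weight $\bl$ for the action on targets.

Set $\widehat E_j=\bigoplus_{i\neq j}E_i$. The skew Cauchy formula reads
$$\textstyle\bigwedge\Hom(\widehat E_j,E_j)=\bigoplus_\mu S_\mu E_j\otimes S_{\mu'}\widehat E_j^*.$$
Up to sign, $\xi(Q)=\xi_1\wedge\cdots\wedge\xi_k$, where $\xi_j$ lies in this algebra and depends only on $(Q_{ji})_i\in\Hom(\widehat E_j,F_j)$. These $k$ arguments vary independently.

The Borel subgroup of $\GL(E_j)$ acts on $\xi_j$ by the character $\lambda^j$. So $\xi_j$ lies in $v_j\otimes S_{(\lambda^j)'}\widehat E_j^*$, where $v_j\in S_{\lambda^j}E_j$ is a highest weight vector. This space is nonzero exactly when $\dim\widehat E_j\geq\dim F_j$. In that case it is irreducible under $\GL(\widehat E_j)$, and $\xi_j\neq0$ when $(Q_{ji})_i$ is surjective. The span of the $\xi_j$ is stable under $\GL(\widehat E_j)$, so it is the whole space. This proves the claim.

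\smallskip
Now decompose $\bigwedge^n\HH=\bigoplus M_{\boldsymbol\mu,\boldsymbol\nu}\otimes S_{\boldsymbol\mu}\otimes S_{\boldsymbol\nu}^*$, where $S_{\boldsymbol\mu}=\bigotimes_jS_{\mu^j}E_j$. By the claim, $\mathcal V=\bigoplus_{\boldsymbol\nu}M_{\bl,\boldsymbol\nu}\otimes v\otimes S^*_{\boldsymbol\nu}$, with $v=\otimes v_j$. By (\ref{swap}) and Schur's lemma, the summand $(\boldsymbol\mu,\boldsymbol\nu)$ pairs only with the summand $(\boldsymbol\nu,\boldsymbol\mu)$. So only $\boldsymbol\nu=\bl$ contributes to the rank on $\mathcal V$. There the form is
$$(u\otimes v\otimes\psi,\ \bar u\otimes v\otimes\bar\psi)=q(u,\bar u)\,\psi(v)\,\bar\psi(v),$$
with $q$ a nondegenerate form on $M_{\bl,\bl}$. Hence the rank is $\dim M_{\bl,\bl}$.

Finally, apply the skew Cauchy formula to each $\Hom(E_i,E_j)$ separately, calling $\alpha_{ji}$ the partition attached to $E_j$. Since Littlewood--Richardson numbers are invariant under simultaneous conjugation, $\dim M_{\bl,\bl}$ is the sum (\ref{flows}).
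\qed

\medskip

The Hessian only sees $\Theta$ on the diagonal $P=Q$. The next lemma shows that no cancellation to zero takes place there.

\begin{Lemma}\label{diagonal}
If $\Theta(X,X)=0$ for all $X\in\RR$, then $\Theta(P,Q)=0$ for all $P,Q\in\RR$.
\end{Lemma}
\demo
{\sc Claim.} If $X$ is general and $B$ lies in the radical of $\beta_{X,X}$, then $B_jX_{ji}B_i=0$ for all $i\neq j$.

The radicals form a vector bundle near $X$, so $B$ extends to a local section. Differentiate the identity $\beta_{X,X}(B,B)=0$ in a direction $\dot X$. The terms containing the derivative of $B$ vanish, because $B$ is in the radical. What remains is $2\sum_{i\neq j}\tr(\dot X_{ij}B_jX_{ji}B_i)=0$. As $\dot X$ is arbitrary, the claim follows.

\smallskip
Given subspaces $I_i\subset E_i$ and $N_i\subset F_i$, set
$$\RR_0=\{X\in\RR\mid X_{ij}(I_j)\subset N_i\mbox{ for all }i\neq j\},$$
$$\mathcal A_1=\bigoplus_{i\neq j}\Hom(I_j,N_i),\qquad \mathcal A_2=\bigoplus_{i\neq j}\Hom(E_j/I_j,F_i/N_i).$$
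Restriction and passage to quotients give a linear surjection $\pi=(\pi_1,\pi_2):\RR_0\to\mathcal A_1\times\mathcal A_2$.

Call $B\in K$ {\em adapted} if $\im B_i\subset I_i$ and $\ker B_i\supset N_i$ for all $i$. For adapted $B$ and $P,Q\in\RR_0$, formula (\ref{beta}) shows that the functional $\beta_{P,Q}(B,\cdot)$ depends only on $\pi_1(P)$ and $\pi_2(Q)$. Let $Z\subset\mathcal A_1\times\mathcal A_2$ be the closed set where this functional vanishes for some nonzero adapted $B$.

By the hypothesis and the claim, a general $X$ lies in $\pi^{-1}(Z)$ for some choice of subspaces, namely $I_i=\im B_i$ and $N_i=\ker B_i$ for a nonzero $B$ in the radical. The group $H$ has only finitely many orbits on such tuples of subspaces. So we can fix one tuple, and an irreducible component $Z_0$ of $Z$, such that $H\cdot\Sigma$ is dense in $\RR$, where $\Sigma=\pi^{-1}(Z_0)$.

By generic smoothness there is a smooth point $X$ of $\Sigma$ with $T_X\Sigma+\mathfrak hX=\RR$, where $\mathfrak h$ is the Lie algebra of $H$. Put $W=\mathfrak hX\cap\RR_0$ and $T=T_{\pi(X)}Z_0$. Since $T_X\Sigma\subset\RR_0$, we obtain
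\begin{equation}\label{tangent}
\RR_0+\mathfrak hX=\RR,\qquad T+\pi(W)=\mathcal A_1\times\mathcal A_2.
\end{equation}

Now consider
$$\Sigma'=\{(P,Q)\in\RR_0\times\RR_0\mid(\pi_1(P),\pi_2(Q))\in Z_0\}.$$
By construction $\Theta$ vanishes on $\Sigma'$, hence on $(H\times H)\cdot\Sigma'$. The variety $\Sigma'$ is smooth at $(X,X)$, with tangent space $(\pi_1\times\pi_2)^{-1}(T)$. As $(\pi_1\times\pi_2)(W\times W)$ contains $\pi(W)$, the second equality in (\ref{tangent}) gives
$$T_{(X,X)}\Sigma'+(W\times W)=\RR_0\times\RR_0.$$
The first one then gives $T_{(X,X)}\Sigma'+(\mathfrak hX\times\mathfrak hX)=\RR\times\RR$. So $(H\times H)\cdot\Sigma'$ is dense, and $\Theta=0$.
\qed

\subsection{Polar behavior}

\begin{Theorem}\label{horn}
Let $f$ be the determinant of a generic matrix with zeros filling Young diagrams $\lambda^1,\ldots,\lambda^k$ in disjoint rows and columns.
\begin{enumerate}
\item[{\rm (a)}] The following conditions are equivalent:
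\begin{enumerate}
\item[{\rm (i)}] The Hessian determinant of $f$ is nonzero.
\item[{\rm (ii)}] $\mm(\bl)>0$.
\item[{\rm (iii)}] There are Hermitian matrices $A_1,\ldots,A_k$ of a common size, with sum zero, such that the nonzero eigenvalues of $A_i$ are the row lengths of $\lambda^i$ and the negatives of its column lengths.
\end{enumerate}
\item[{\rm (b)}] If $f\neq0$, the codimension of the polar image is the least $r\geq0$ such that these conditions hold after $r$ one-box diagrams are appended to $\bl$.
\item[{\rm (c)}] The polar degree of $f$ is at most $\mm(\bl)$. If $\mm(\bl)=1$, then $f$ is homaloidal.
\end{enumerate}
\end{Theorem}
\demo
(a) By (\ref{equiv}), condition (i) says that $\Theta(X,X)$ is not identically zero. By Lemma~\ref{diagonal} this means $\Theta\neq0$, and by Lemma~\ref{span} this means (ii).

For large $N$, let $\{s_\alpha;s_\beta\}$ be the irreducible character of $\GL_N$ with highest weight $(\alpha_1,\alpha_2,\ldots,0,\ldots,-\beta_2,-\beta_1)$, and extend the symbol bilinearly. Koike's rule \cite{Ko} states that
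$$\{s_\alpha;s_\beta\}\{s_\gamma;s_\eta\}=\sum_{\sigma,\rho}\{s_{\alpha/\sigma}\,s_{\gamma/\rho}\,;\ s_{\beta/\rho}\,s_{\eta/\sigma}\}.$$
Iterating it shows that $\mm(\bl)$ is the multiplicity of the trivial character in $\prod_i\{s_{\lambda^i};s_{(\lambda^i)'}\}$.

By the theorems of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}, a tensor product of irreducible representations of $\GL_N$ has a nonzero invariant if and only if the highest weights are the spectra of Hermitian $N\times N$ matrices with sum zero. (See \cite{Fu} for any number of factors.) A solution of (iii) can be padded with zeros to any larger size. So (ii) and (iii) are equivalent.

(b) By Lemma~\ref{polar} (a), the codimension is $\delta(K_\bl)$. By Lemma~\ref{border}, this is the least $r$ with $\delta(K_\bl\oplus\Box^r)=0$. Now apply (\ref{equiv}) and part (a).

(c) Combine Lemma~\ref{polar} (b), Lemma~\ref{span} and part (a).
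\qed

\begin{Remark}\rm
(1) For one diagram $\lambda$, part (b) gives codimension $|\lambda|$. For a staircase this is the value $\binom{r+1}{2}$ found in \cite{CuRS}.

(2) For two diagrams, $\mm(\lambda,\mu)$ is $1$ if $\mu=\lambda'$ and is $0$ otherwise. So $f$ is homaloidal in the first case and has vanishing Hessian in the second.

(3) If the diagrams are single rows of lengths $r_1,\ldots,r_k$, then each $\alpha_{ij}$ has at most one box. Thus $\mm(\bl)$ counts the simple loopless digraphs on $k$ labeled vertices in which vertex $i$ has in-degree and out-degree $r_i$. For example, the lengths $(2,2,1)$ give a vanishing Hessian, while $(1,1,2)$ give a homaloidal determinant:
$$\det\begin{pmatrix}0&x_{12}&x_{13}&x_{14}\\ x_{21}&0&x_{23}&x_{24}\\ x_{31}&x_{32}&0&0\\ x_{41}&x_{42}&x_{43}&x_{44}\end{pmatrix}.$$
No permutation of rows and columns makes this pattern symmetric.
\end{Remark}

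\section{The product formula}\label{product}

We return to arbitrary spaces of linear conditions. Let $\tau:\Lambda\to\mathbb Z$ be the functional that takes the coefficient of $\kappa_\emptyset=1$ in the basis $(\kappa_\lambda)$.

\subsection{Arbitrary linear sections}

\begin{Theorem}\label{ring}
For all linear spaces of matrices $K,K'$ one has:
\begin{enumerate}
\item[{\rm (a)}] $\pol(K)=\tau([K])$ and $\pol(K\oplus K')=\tau([K][K'])$.
\item[{\rm (b)}] $[K]=\sum_\lambda\pol(K\oplus K_{\lambda'})\,\kappa_\lambda$.
\item[{\rm (c)}] $\pol(K\oplus K')=\sum_\lambda\pol(K\oplus K_{\lambda'})\,\pol(K_\lambda\oplus K')$.
\end{enumerate}
\end{Theorem}
\demo
(a) The condition $\det(I_a+BW)\neq0$ says that the row space of $(I_a\,|\,B)$ is complementary to that of $(-W\,|\,I_b)$. For general $W$, it cuts out on $K$ a general translate of the big cell of $G$. By Lemma~\ref{euler} and (\ref{transv}), there is a linear functional $\tau_{a,b}$ on $H_*(G)$ with $\pol(K)=\tau_{a,b}([K])$ for every $K\subset M_{a\times b}$.

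By Theorem~\ref{horn}, $\pol(K_\lambda)$ is $1$ for $\lambda=\emptyset$ and $0$ otherwise. So $\tau_{a,b}$ agrees with $\tau$ on a basis. The second formula follows from (\ref{mult}).

(b) By part (a) and Theorem~\ref{horn}, $\tau(\kappa_\mu\kappa_{\lambda'})=\pol(K_\mu\oplus K_{\lambda'})$ is $1$ for $\mu=\lambda$ and $0$ otherwise. Hence the coefficient of $\kappa_\lambda$ in $[K]$ is $\tau([K]\kappa_{\lambda'})=\pol(K\oplus K_{\lambda'})$.

(c) Multiply (b) by $[K']$ and apply $\tau$.
\qed

\begin{Corollary}\label{LR}
\begin{enumerate}
\item[{\rm (a)}] The determinant in Theorem~\ref{horn} has polar degree $\tau(\kappa_{\lambda^1}\cdots\kappa_{\lambda^k})$, with the $\kappa_{\lambda^i}$ given by {\rm (\ref{kappa})}.
\item[{\rm (b)}] If $|\nu|=|\lambda^1|+\cdots+|\lambda^k|$, then
$$\pol(K_\bl\oplus K_{\nu'})=c^\nu_{\lambda^1,\ldots,\lambda^k}.$$
In particular, this determinant is homaloidal if and only if $c^\nu_{\lambda^1,\ldots,\lambda^k}=1$.
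\item[{\rm (c)}] For every $K$, with transpose $K^t$, the Hessian of $f_{K\oplus K^t}$ is nonzero.
\end{enumerate}
\end{Corollary}
\demo
Part (a) is immediate. In (b), the left side is the coefficient of $\kappa_\nu$ in $\kappa_{\lambda^1}\cdots\kappa_{\lambda^k}$, and the top degree part of this product is $s_{\lambda^1}\cdots s_{\lambda^k}$. For (c), Theorem~\ref{ring} and transposition give $\pol(K\oplus K^t)=\sum_\lambda\pol(K\oplus K_{\lambda'})^2$. This is positive because $[K]\neq0$.
\qed

\medskip

For example, three staircases $(2,1)$, $(2,1)$, $(3,2,1)$ give a polar map of degree $2$.

\subsection{Adding one zero}

Let $d(\lambda)$ be the number of removable corners of $\lambda$. Write $\mu\sim\lambda$ if $\mu$ is obtained from $\lambda$ by adding or removing one box.

\begin{Proposition}\label{pieri}
One has
$$s_1\kappa_\lambda=(2d(\lambda)+1)\,\kappa_\lambda+\sum_{\mu\sim\lambda}\kappa_\mu.$$
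\end{Proposition}
\demo
The coefficient of $\kappa_\mu$ in $(s_1-1)\kappa_\lambda$ is $\pol(\Box\oplus K_\lambda\oplus K_{\mu'})$. By transposition it is symmetric in $\lambda$ and $\mu$. For $|\mu|>|\lambda|$ it is given by the ordinary Pieri rule, and symmetry settles the case $|\mu|<|\lambda|$.

It remains to treat $|\mu|=|\lambda|$. For a box $x=(p,q)$ put $\ell(x)=p+q-1$. The linear terms of the series in (\ref{kappa}) give
$$\kappa_\lambda=s_\lambda-\sum_x\ell(x)\,s_{\lambda-x}+\mbox{lower terms},$$
where $x$ runs over the removable corners. Let $y$ run over the addable boxes, and consider the part of degree $|\lambda|$ in $s_1\kappa_\lambda-\sum_y\kappa_{\lambda+y}$.

A function $s_{\lambda-x+y}\neq s_\lambda$ occurs once with coefficient $-\ell(x)$ and once with coefficient $\ell(x)$, so it cancels. The coefficient of $s_\lambda$ is $\sum_y\ell(y)-\sum_x\ell(x)$. If the corners are $(p_i,q_i)$ for $1\leq i\leq d$, then the addable boxes occupy the rows $1,p_1+1,\ldots,p_d+1$ and the columns $1,q_1+1,\ldots,q_d+1$. So this coefficient is $2d+1$.
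\qed

\medskip

Thus $w_n:=\tau(s_1^n)$ counts walks of length $n$ from $\emptyset$ to $\emptyset$ on Young's lattice. A step either moves to a neighbor, with weight $1$, or stays at $\lambda$, with weight $2d(\lambda)+1$. For $n=0,\ldots,6$,
$$w_n=1,\ 1,\ 2,\ 6,\ 22,\ 90,\ 396.$$

\begin{Remark}\rm
The positivity of the coefficients in Theorem~\ref{ring} (b) can also be deduced from Lemma~\ref{euler} and the generic vanishing theorem of \cite{SSW}. That paper asks whether such signed Euler characteristics count anything; in our situation they count the points in a fiber of a polar map. Up to sign, the numbers $\tau(s_\nu)$ are the Schur coefficients of the Segre class of the big cell, which is computed in \cite{FR}.
\end{Remark}

\section{Degeneration by cloning}\label{cloning}

For $t\geq2$ let $D_t$ be the space of diagonal $t\times t$ matrices of trace zero. It imposes the conditions $x_{11}=\cdots=x_{tt}$. The cloned matrix of \cite{CuRS} corresponds to $D_2$.

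\begin{Theorem}\label{clones}
\begin{enumerate}
\item[{\rm (a)}] $[D_t]=s_1^t-(s_1-1)^t$.
\item[{\rm (b)}] In the generic matrix, set $z$ diagonal entries to zero. Choose disjoint groups of $t_1,\ldots,t_p\geq2$ other diagonal entries, and identify the entries within each group. The polar degree of the determinant is obtained by expanding
$$(s-1)^z\prod_{j=1}^p\big(s^{t_j}-(s-1)^{t_j}\big)$$
and replacing each $s^n$ by $w_n$.
\item[{\rm (c)}] For an arbitrary linear space of matrices $K$, the determinant $f_{K\oplus D_t}$ is homaloidal if and only if $K=0$ and $t=2$.
\item[{\rm (d)}] Among the matrices in {\rm (b)}, the determinant is homaloidal in exactly three cases: the generic matrix, two diagonal zeros, and one cloned pair.
\end{enumerate}
\end{Theorem}
\demo
(a) View $D_t\subset\Box^t=\CC^t$ inside $(\pp^1)^t$, which embeds in the Grassmannian by direct sum. The classes $\csm(\CC^J)$ of the coordinate subspaces, $J\subset\{1,\ldots,t\}$, form a basis of $H_*((\pp^1)^t)$. For general points $u_i\in\pp^1$ set
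$$T_I=\prod_{i\in I}\{u_i\}\times\prod_{i\notin I}(\pp^1\setminus\{u_i\}).$$
Then $\chi(\CC^J\cap T_I)$ is $1$ for $I=J$ and $0$ otherwise. By (\ref{transv}), the coefficient of $\csm(\CC^I)$ in $\csm(D_t)$ is therefore $\chi(D_t\cap T_I)$.

This intersection is empty if $|I|=t$. Otherwise, after a translation and a rescaling, it is the variety in (\ref{simplex}) with $t-|I|$ variables. So its Euler characteristic is $(-1)^{t-|I|-1}$. Push forward to the Grassmannian and insert the signs in the definition of $[\,\cdot\,]$. This gives
\begin{equation}\label{Dt}
[D_t]=\sum_{j=0}^{t-1}\binom tj\kappa_{(1)}^j=s_1^t-(s_1-1)^t.
\end{equation}

(b) The space of conditions is $\Box^z\oplus D_{t_1}\oplus\cdots\oplus D_{t_p}$. Apply part (a) and Theorem~\ref{ring}.

(c) By (\ref{Dt}),
$$\pol(K\oplus D_t)=\sum_{j=0}^{t-1}\binom tj\pol(K\oplus\Box^j).$$
All terms are nonnegative, and the binomial coefficients with $j\geq1$ are at least $2$. So the sum is $1$ exactly when $\pol(K)=1$ and $\pol(K\oplus\Box^j)=0$ for $1\leq j<t$. By Lemma~\ref{border} and (\ref{equiv}), the case $j=1$ forces $K=0$. Then $\pol(\Box)=0$ and $\pol(\Box^2)=1$ leave precisely $t=2$.

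(d) By (c), only the case $p=0$ remains. We have $\pol(\Box^z)=1,0,1$ for $z=0,1,2$. Proposition~\ref{pieri} gives
$$\kappa_{(1)}^2=1+2\kappa_{(1)}+\kappa_{(2)}+\kappa_{(1,1)}.$$
Multiplying by $\kappa_{(1)}^{z-2}$ and applying $\tau$ shows that $\pol(\Box^z)\geq2\pol(\Box^{z-1})$ for $z\geq2$. So the degree is at least $2$ for $z\geq3$.
\qed

\medskip

The first polar degrees are as follows.
\begin{center}
\begin{tabular}{l|l}
degeneration & polar degree\\ \hline
$z=1,\ldots,6$ diagonal zeros & $0,\ 1,\ 2,\ 7,\ 24,\ 91$\\
$p=1,\ldots,4$ cloned pairs & $1,\ 5,\ 29,\ 201$\\
$t=2,\ldots,5$ equal diagonal entries & $1,\ 4,\ 15,\ 66$
\end{tabular}
\end{center}

Corollary~\ref{LR} (a) decides, for any given $\bl$, whether the determinant is homaloidal. One would like to know that the simpler test in Theorem~\ref{horn} (c) is always sharp.

\begin{Question}
If $f_{K_\bl}$ is homaloidal, must $\mm(\bl)=1$?
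\end{Question}

The answer is yes for at most two diagrams. It is yes for diagonal zeros, by Theorem~\ref{clones} (d). It is also yes in the situation of Corollary~\ref{LR} (b), where (\ref{flows}) reduces to the square of the polar degree.

\begin{Question}
Is there a combinatorial rule for $[K]$ when $K$ is the space of matrices supported on an arbitrary connected bipartite graph?
\end{Question}

By Theorem~\ref{ring}, such a rule would give the polar degree of every coordinate section of the generic determinant.

\end{document}
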